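\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hd}{\operatorname{H.dim}}
\newcommand{\Hb}{\overline{H}}

\title[The local H\"older exponent for expanding maps]{The local H\"older exponent for the dimension of survivor sets of expanding circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a $C^{1+\gamma}$ expanding circle map with a hole made of finitely many arcs, one of whose endpoints $t$ is moving, and study the Hausdorff dimension $\eta(t)$ of the survivor set. If the map preserves orientation and the other endpoints have finite orbits, then wherever $\eta$ is not locally constant its local H\"older exponent is $\eta(t)/p$ for some integer $p$. Every $p\ge1$ occurs. For a hole $(0,t)$ at a fixed point one always has $p=1$, which extends a theorem of Carminati and Tiozzo to nonlinear maps. For arbitrary endpoints, the exponent is $\eta(t)$ with the exception of a set of parameters of dimension zero.
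\end{abstract}

\maketitle

An open dynamical system is obtained from a map by declaring part of its phase space to be a hole, and discarding every orbit which falls into it. A basic problem is to understand how the size of the surviving set responds to a change of the hole. We address it for expanding maps of the circle $\mathbb{S}:=\mathbb{R}/\mathbb{Z}$, with holes of any size and position.

Let $f:\mathbb S\to\mathbb S$ be a map with H\"older continuous derivative and $1<\lambda\le|f'|\le\Lambda$. Let $G$ be a finite, possibly empty, union of open arcs, and let $(a,b)$ be an arc disjoint from $G$. For $t\in[a,b)$ we put
$$H(t):=G\cup(a,t),\qquad K(t):=\{x\in\mathbb S\ :\ f^k(x)\notin H(t)\quad\forall k\ge0\},$$
and $\eta(t):=\Hd K(t)$. The endpoints which do not move form the finite set $Z_0:=\partial G\cup\{a\}$. The function $\eta$ is non-increasing, and we denote by $\mathcal B$ the set of parameters at which it is not locally constant. Its \emph{local H\"older exponent} is
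$$\alpha(\eta,t):=\liminf_{t'\to t}\frac{\log|\eta(t)-\eta(t')|}{\log|t-t'|}\in[0,\infty].$$

For $f(x)=dx \bmod 1$ and $H(t)=(0,t)$, Carminati and Tiozzo \cite{CT} proved that $\alpha(\eta,t)=\eta(t)$ on $\mathcal B$, and asked how universal the underlying phenomenon is. Our main theorem shows that linearity plays no role, while a more complicated hole may divide the exponent by an integer.

\begin{theorem}\label{T:main}
Suppose that $f$ preserves orientation and that each point of $Z_0$ has a finite orbit. Then for every $t\in\mathcal B$ there is an integer $p(t)\ge1$ such that
$$\alpha(\eta,t)=\frac{\eta(t)}{p(t)}.$$
The parameters with $p(t)>1$ have no accumulation point in $\{\eta>0\}$.
\end{theorem}

Roughly speaking, $p(t)$ is the length of the longest chain of transitive pieces of $K(t)$ of full dimension which closes up into a cycle when the hole shrinks. It can take any value (Proposition \ref{P:chain}). For a hole at a fixed point there is only one such piece, and we get the following.

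\begin{corollary}\label{C:zero}
Suppose that $f$ preserves orientation, $f(0)=0$ and $H(t)=(0,t)$. Then $\mathcal B=\{t\in[0,1): t\in K(t)\}$, and $\alpha(\eta,t)=\eta(t)$ for every $t\in\mathcal B$.
\end{corollary}

For linear $f$ this is the main theorem of \cite{CT}.

Without the hypothesis on $Z_0$, the exponent can even be infinite at a point of $\mathcal B$ (Proposition \ref{P:flat}). However, this is rare, and we can still determine the increments of $\eta$ up to bounded factors. Let $\widetilde\alpha(\eta,t)$ be the supremum of all $\beta$ such that $\eta$ is $\beta$-H\"older on a neighborhood of $t$, and let $\mathcal H^s$ denote Hausdorff measure.

\begin{theorem}\label{T:gen}
Let $f$, $G$ and $a$ be arbitrary. Then $\alpha(\eta,t)=\eta(t)$ for all $t\in\mathcal B$ outside a set of Hausdorff dimension zero.

Moreover, there is a set $\mathcal E$ of left endpoints of plateaux of $\eta$, with no accumulation point in $\{\eta>0\}$, such that each $t_0\in\mathcal B\setminus\mathcal E$ with $\eta(t_0)>0$ has the following properties.
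\begin{enumerate}
\item One has $\widetilde\alpha(\eta,t_0)=\eta(t_0)$, and there is $C$ such that
$$\eta(t_1)-\eta(t_2)\le C(t_2-t_1)^{\eta(t_2)}\qquad\text{for all }t_1<t_2\text{ close to }t_0.$$
\item As $t$ tends to $t_0$ from a side on which $\eta$ is not locally constant,
\begin{equation}\label{E:sharp}
|\eta(t)-\eta(t_0)|\asymp\mathcal H^{\eta(t_0)}\big(K(t_0)\cap f(W)\big),
\end{equation}
where $W$ is the arc between $t_0$ and $t$.
\end{enumerate}
\end{theorem}

Proposition \ref{P:incr} gives a two-sided estimate which holds on $\mathcal E$ as well.

\medskip

Continuity of the dimension goes back to Urba\'nski \cite{Ur} and Raith \cite{Ra}. Besides \cite{CT}, the closest earlier work is that of Bandtlow and Rugh \cite{BR}. For piecewise monotonic maps and Lipschitz families of holes, a wider setting than ours, they show that the exponent of the topological entropy $h$ is at least $h/(p\,\Xi)$. Here $\Xi$ measures the maximal expansion, and $p$ is the order of the leading pole of the resolvent of a transfer operator. They also exhibit a double pole, and report numerical evidence that the factor $p$ is needed. For linear maps entropy is proportional to dimension, so Proposition \ref{P:chain} proves that it is. For nonlinear maps the two quantities are no longer proportional. Our results concern the dimension, and give the exact exponent.

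For $\beta$-transformations, Kuang, Li and Xiao \cite{KLX} obtain the lower bound $\alpha\ge\eta$ under a condition on the orbit of $1$ (see Remark \ref{R:beta}). Exact exponents are known for the entropy of unimodal maps \cite{Ti}, \cite{DM} and for unicritical core entropy \cite{Ke}. Equation \eqref{E:sharp} is a counterpart for large holes of the small hole asymptotics of \cite{KL} and \cite{FP}.

\medskip

The argument of \cite{CT} rests on an explicit power series, which is not available here. We describe $K(t)$, up to a set of small dimension, by a graph with finitely many vertices and countably many edges. We then estimate the returns of orbits to the arc swept by the moving endpoint. The idea that few orbits avoid a large finite part of a Markov diagram is due to Hofbauer \cite{Ho2}, and a similar reduction to finitely many vertices is used in \cite{Ke}.

We shall use two standard consequences of Bowen's formula (see \cite{MU}). Suppose that inverse branches $\phi_i$ of iterates of $f$ map an open arc onto disjoint subarcs. If they are finite in number and $\sum\inf|\phi_i'|^s\ge1$, then their limit set has dimension at least $s$. If they are affine and $\sum|\phi_i'|^s=1$, then it has dimension $s$.

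\section*{Cells and paths}

Let us fix a parameter $t_0$ with $\eta_0:=\eta(t_0)>0$, a number $\sigma\in(0,\eta_0)$, and a periodic orbit $O$ disjoint from the forward orbit of $t_0$. We put $Z(t):=Z_0\cup\{t\}$, and let $\Hb(t)$ be the closed set $H(t)\cup Z(t)$. Bounded distortion will be used freely: on any arc where $f^n$ is injective, $|(f^n)'|$ varies by a uniformly bounded factor.

A \emph{cell of level $n$} is a component of $\mathbb S\setminus f^{-n}(O)$; the level is regarded as part of the cell. If $J$ has level $n$ and $k\le n$, its \emph{ancestor} $J_k$ is the cell of level $k$ containing it, and $J_{n-1}$ is its \emph{parent}. A cell is the parent of boundedly many cells. The map $f^k$ is injective on $J_k$, the image $f^kJ$ is a cell of level $n-k$, and
\begin{equation}\label{E:cells}
|J|\le\lambda^{-n},\qquad |J|\le D\lambda^{-(n-k)}|J_k|,
\end{equation}
where $D$ depends only on $f$ and $O$. We fix $N$ so large that
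\begin{equation}\label{E:N}
(\#Z_0+4)\,D^\sigma\sum_{j>N}\lambda^{-j\sigma}\le\tfrac12,
\end{equation}
and call $(\sigma,O,N)$ a \emph{frame} at $t_0$.

The \emph{$s$-sum} of a family of cells is $\sum|J|^s$, where $s$ will always lie in $[\sigma,2]$. The positive constants $c$, $C$ and those implied by $\asymp$ may change from line to line. They may depend on $t_0$ and on the frame, but not on $s$, nor on the parameters close to $t_0$.

\begin{definition}
Let $Z$ be a set of at most $\#Z_0+3$ points. A cell $J$ of level $n$ is \emph{$Z$-bound} if there is $0\le k<n-N$ such that either $f^kJ$ meets $Z$, or $k\ge1$ and $f^kJ\supseteq J$. For $n_0\ge N$, let $\mathcal S(Z,n_0)$ be the family of cells all of whose ancestors of level $>n_0$ are $Z$-bound, and let $\mathcal S(Z):=\mathcal S(Z,N)$.
\end{definition}

\begin{lemma}\label{L:count}
The $\sigma$-sum of $\mathcal S(Z,n_0)$ is finite, with a bound independent of $Z$. In particular, the points which lie in infinitely many of its cells form a set of dimension at most $\sigma$.
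\end{lemma}

\begin{proof}
Let $J\in\mathcal S(Z,n_0)$ have level $n>n_0$, and take $k$ as in the definition. Then $J_k\in\mathcal S(Z,n_0)$, and given $J_k$ and $n$ there are at most $\#Z+1$ possibilities for $J$. Indeed, in the first case $J$ is determined by a point of $Z$ lying in $f^kJ$. In the second case $f^kJ_i=J_{i-k}$ for $k\le i\le n$, which determines the $J_i$ one after the other. Let $\Sigma_M$ be the $\sigma$-sum of the members of level at most $M$. By \eqref{E:cells} and \eqref{E:N} we get $\Sigma_M\le\Sigma_{n_0}+\frac12\Sigma_M$, and $\Sigma_{n_0}$ does not depend on $Z$.
\end{proof}

\begin{definition}
A \emph{vertex} is a cell of level $N$. A cell $J$ of level $N+n$, $n\ge 0$, is \emph{$t$-surviving} if it contains a point $y$ with $f^k(y)\notin H(t)$ for $0\le k<n$. It is a \emph{$t$-path} of \emph{duration} $n$, from the vertex $J_N$ to the vertex $f^nJ$, if $f^kJ\cap\Hb(t)=\emptyset$ for $0\le k<n$. A \emph{loop} is a path from a vertex to itself.
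\end{definition}

If $P$ is a path of duration $n$ and $Q\subseteq f^nP$ is a cell of level at least $N$, their product is the cell $PQ:=P\cap f^{-n}Q$. One has $|PQ|\asymp|P||Q|$, and $PQ$ is a path if $Q$ is. An \emph{edge} is a path of positive duration which is not the product of two such paths. By cutting a path at all its ancestors which are paths, one writes it as a product of edges, in a unique way. We say that the path \emph{visits} its two ends and the ends of these edges.

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item If a $t$-surviving cell $J$ of level $N+n$ is not a $t$-path, then $f^kJ$ meets $Z(t)$ for some $k<n$.
\item Each $t$-surviving cell is a product $PQ$, with $P$ a $t$-path and $Q\in\mathcal S(Z(t))$.
\item The $\sigma$-sum of all $t$-edges is at most $C$.
\item Given $n$, the $t$-paths of duration at most $n$ are the same for all $t$ close to $t_0$.
\end{enumerate}
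\end{lemma}

\begin{proof}
An arc which meets both $\Hb(t)$ and the complement of $H(t)$ meets $Z(t)$, which gives (1). For (2), let $P$ be the ancestor of highest level which is a path. Then $Q$ is surviving and none of its ancestors of level $>N$ is a path, so (1) applies. Likewise the parent of an edge belongs to $\mathcal S(Z(t))$, so (3) follows from Lemma \ref{L:count}. Finally, (4) holds because $t_0$ is not an endpoint of any cell.
\end{proof}

\section*{Classes and the dimension of $K(t)$}

Let $\Gamma^t_s(u,v)$ be the $s$-sum of all $t$-paths from $u$ to $v$, and
$$\eta_v(t):=\inf\{s\ge\sigma\ :\ \Gamma^t_s(v,v)<\infty\}\le 1.$$
Two vertices are in the same \emph{class} for $t$ if they are joined by $t$-paths in both directions. By attaching fixed connecting paths, one sees that for a given $t$ all the series $\Gamma_s^t(u,v)$ with $u,v$ in one class are comparable. Thus $\eta_v(t)$ depends only on the class of $v$, and we call the class \emph{maximal} if $\eta_v(t)=\eta(t)$.

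We write $u\to v$ if there is a $t_0$-path from $u$ to $v$, and we let $p(u,v)$ be the largest number of maximal classes for $t_0$ visited by such a path. The goal of this section is the following estimate.

\begin{proposition}\label{P:green}
The function $\eta$ is continuous at $t_0$. For $t=t_0$ and $u\to v$, one has
\begin{equation}\label{E:green}
\Gamma^t_s(u,v)\asymp(s-\eta(t))^{-p(u,v)}\qquad\text{for }s>\eta(t).
\end{equation}
If $t_0$ has only one maximal class, then \eqref{E:green} also holds for $t\ge t_0$ close to $t_0$. In this case, moreover, every $t$ close to $t_0$ has only one maximal class, and $\Gamma_s^t(u,v)\le C/(s-\eta(t))$ for all $u,v$ and $s>\eta(t)$.
\end{proposition}

We need three lemmata. Let $X^t_v\subseteq K(t)$ be the set of points which lie in infinitely many $t$-paths ending at $v$. We shall repeatedly \emph{split a path by classes}: it is a product of boundedly many paths, each visiting a single class, separated by edges, and no class occurs twice.

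\begin{lemma}\label{L:loops}
One has $\Gamma^t_s(v,v)\le C/(s-\eta_v(t))$ for $s>\eta_v(t)$, and $\eta_v$ is lower semicontinuous at $t_0$. If $\eta_v(t)>\sigma$, then $\Hd(X_v^t\cap v)\ge\eta_v(t)$. Finally, $\max_v\eta_v(t)=\max\{\eta(t),\sigma\}$.
\end{lemma}

\begin{proof}
Let $L_n(s)$ be the $s$-sum of the loops at $v$ of duration $n\ge1$. Since $L_{kn}(s)\ge(L_n(s)/C)^k$, the series $\Gamma^t_s(v,v)$ diverges as soon as $L_n(s)>C$ for some $n$. Hence $L_n(\eta_v(t))\le C$, and so $L_n(s)\le C\lambda^{-n(s-\eta_v(t))}$ for $s>\eta_v(t)$. This gives the first claim.

If $\sigma\le s<\eta_v(t)$, then $L_n(s)$ is unbounded in $n$, since otherwise the series would converge for all larger exponents. Together with Lemma \ref{L:basic}(4), this gives semicontinuity. Moreover, if $L_n(s)$ is large, the branches of $f^{-n}$ which map $v$ onto these loops have a limit set of dimension at least $s$. It is contained in $X_v^t\cap v$ up to countably many points.

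Lastly, let $s>\max_v\eta_v(t)$. Splitting by classes shows that all $\Gamma_s^t(u,v)$ are finite. By Lemmata \ref{L:count} and \ref{L:basic}(2), so is the $s$-sum of all surviving cells. Those of any given level cover $K(t)$ up to finitely many points, hence $\eta(t)\le s$.
\end{proof}

\begin{lemma}\label{L:lower}
Let $v$ belong to a maximal class $\mathcal C$ for $t_0$. Then for $t\ge t_0$ close to $t_0$ and $s>\eta_v(t)$ one has $\Gamma^t_s(v,v)\ge c/(s-\eta_v(t))$.
\end{lemma}

\begin{proof}
Every $t$-path is a $t_0$-path, so by Lemma \ref{L:basic}(4) the set $\mathcal C$ is still a class for $t$, with connecting paths independent of $t$. Let $Y_k(s)$ be the $s$-sum of the $t$-paths with $k$ edges and both ends in $\mathcal C$, so that $\sum_kY_k(s)\asymp\Gamma_s^t(v,v)$. Since $Y_{k+l}\le CY_kY_l$, the limit $\psi(s):=\lim\frac1k\log Y_k(s)$ exists, and $Y_k(s)\ge c\,e^{k\psi(s)}$.

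The function $\psi$ is convex, it is non-negative on $[\sigma,\eta_v(t))$, and $\psi(\sigma)\le C$ by Lemma \ref{L:basic}(3). By semicontinuity, $\eta_v(t)-\sigma\ge c$. Hence $\psi(s)\ge-C(s-\eta_v(t))$ for $s>\eta_v(t)$, and summing over $k$ yields the claim.
\end{proof}

\begin{lemma}\label{L:stable}
Let $V$ be a set of vertices, and let $F^t(s)$ be the $s$-sum of the $t$-paths which visit only vertices of $V$. If $s_0>\sigma$ and $F^{t_0}(s_0)<\infty$, then $F^t(s)$ is bounded for $(t,s)$ close to $(t_0,s_0)$.
\end{lemma}

\begin{proof}
Let $Y_k^t(s)$ be the contribution of the paths with $k$ edges. Then $Y^t_{k+l}\le C_1Y_k^tY_l^t$ for some constant $C_1$, and $Y_k^t(\sigma)\le C^{k}$ for $k\ge1$. The paths of duration greater than $n$ contribute at most $C^k\lambda^{-n(s-\sigma)}$ to $Y^t_k(s)$, while the others do not depend on $t$ close to $t_0$. Thus $Y_k^t(s)$ is continuous at $(t_0,s_0)$. Choose $k\ge 1$ such that $C_1Y_k^{t_0}(s_0)<\frac12$. This inequality persists nearby, and bounds $F^t(s)$ by a geometric series.
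\end{proof}

\begin{proof}[Proof of Proposition \ref{P:green}]
Lower semicontinuity of $\eta$ follows from Lemma \ref{L:loops}. Upper semicontinuity follows from Lemma \ref{L:stable}, applied to the set of all vertices and to any $s_0>\eta_0$.

For $t=t_0$, splitting by classes and Lemma \ref{L:loops} give the upper bound in \eqref{E:green}. For the lower bound, take a path from $u$ to $v$ which visits vertices $v_1,\dots,v_p$ in $p=p(u,v)$ distinct maximal classes, and insert an arbitrary loop at each $v_i$. The loops can be recovered from the times of the last visits to the $v_i$, so the resulting paths are distinct, and Lemma \ref{L:lower} gives the bound.

Suppose now that $\mathcal C$ is the only maximal class, and fix $v_*\in\mathcal C$. We claim that the $t_0$-paths which do not visit $v_*$ have finite $\eta_0$-sum. Splitting by classes, it suffices to consider the $s$-sum $F(s)$ of those from $u$ to $u'$, with $u,u'\in\mathcal C\setminus\{v_*\}$. Fix paths $A$ from $v_*$ to $u$ and $B$ from $u'$ to $v_*$, each visiting $v_*$ only once. If $P$ is counted by $F$ and $Q$ is a loop at $v_*$, then $APBQ$ is a loop at $v_*$ which determines $P$ and $Q$. Thus $cF(s)\Gamma^{t_0}_s(v_*,v_*)\le\Gamma^{t_0}_s(v_*,v_*)$. It follows that $F(s)\le C$ for all $s>\eta_0$, hence also for $s=\eta_0$.

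By Lemma \ref{L:stable}, there is $s_1<\eta_0$ such that the $t$-paths which do not visit $v_*$ have bounded $s_1$-sum for $t$ close to $t_0$. For such $t$ we may assume $\eta(t)>s_1$, so the class of $v_*$ is the only maximal one. Cutting paths at their first and last visits to $v_*$ gives
$$\Gamma^t_s(u,v)\le C\,\Gamma_s^t(v_*,v_*)\le C/(s-\eta(t)).$$
Finally, let $t\ge t_0$. If $p(u,v)=0$, no $t$-path from $u$ to $v$ visits $v_*$, so $\Gamma_s^t(u,v)\le C$. The lower bounds in \eqref{E:green} follow from Lemmata \ref{L:basic}(4) and \ref{L:lower}.
\end{proof}

\section*{The increments of the dimension}

Let us fix one side of $t_0$ (the right one, if $t_0=a$). A \emph{window} is the open arc $W=(t_1,t_2)$ between $t_0$ and a parameter on that side; thus $t_1=t_0$ or $t_2=t_0$.

Let $R$ be the set of vertices $u$ for which there are an arc $A\subseteq u$ and $k\ge0$ such that $f^k$ maps $A$ homeomorphically onto a window, and $f^jA\cap\Hb(t_0)=\emptyset$ for $0\le j<k$. Note that $w\to u\in R$ implies $w\in R$. For $w\in R$ we put
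$$p(w):=\max\{p(w,u)\ :\ w\to u\in R\}.$$

Given a small window $W$, consider the $t_0$-paths contained in $f(W)$, and let $\mathcal M$ be the family of those which have no proper ancestor of the same kind. They are pairwise disjoint. Let $m_s(w)$ be the $s$-sum of the members of $\mathcal M$ ending at $w$, and let
$$\Delta(W):=\max\{m_{\eta_0}(w)^{1/p(w)}\ :\ w\in R,\ p(w)\ge1\},$$
with $\max\emptyset:=0$.

\begin{proposition}\label{P:incr}
For all small windows $W=(t_1,t_2)$ on the left of $t_0$, one has
$$\eta(t_1)-\eta(t_2)\asymp\Delta(W).$$
The same holds on the right if $t_0$ has only one maximal class. If it has more than one, then $\eta$ is constant on a right neighborhood of $t_0$.
\end{proposition}

Put $Z':=Z(t_0)\cup\{f(t_1),f(t_2)\}$. A cell which meets $f(W)$ without being contained in it meets $Z'$. So Lemma \ref{L:basic}(1) gives:
\begin{equation}\label{E:alt}
\begin{array}{c}
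\text{a $t_0$-surviving cell which meets $f(W)$}\\
\text{has an ancestor in $\mathcal M$ or belongs to $\mathcal S(Z')$.}
\end{array}
\end{equation}
Applying this to the parents of the members of $\mathcal M$, we get
\begin{equation}\label{E:msmall}
m_\sigma(w)\le C,\qquad\text{hence}\qquad m_s(w)\le C|W|^{s-\sigma}.
\end{equation}

The first lemma says that a vertex reaches either all of a small window or none of it.

\begin{lemma}\label{L:reach}
If $u\notin R$ and $W$ is small enough, then no orbit which starts in $u$ enters $W$ without having met $\Hb(t_0)$ at an earlier time.
\end{lemma}

\begin{proof}
Write $\Hb=\Hb(t_0)$, and consider the open sets $U_0:=u$, $U_{n+1}:=f(U_n\setminus\Hb)$ and $U:=\bigcup U_n$. A component of $U\setminus\Hb$ either is a component of $U$, or has an endpoint in $Z(t_0)$. Only finitely many are of the second kind; let $\delta$ be the least of their lengths and $|u|$. By induction on $n$ and expansion, each point of $U_n$ lies in a component of $U$ of length at least $\delta$. Hence $U$ and $U\setminus\Hb$ have finitely many components.

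Call a germ of one-sided punctured neighborhoods \emph{bad} if it lies in $U$ but in no $U_n$. Bad germs are based at boundary points of $U$, so they are finite in number. If a preimage of a bad germ lies in $U\setminus\Hb$, then it is bad. Let $B\subseteq U$ be the union of the arcs of length $\epsilon$ which represent the bad germs. For small $\epsilon$ we have $B\cap u=\emptyset$ and, since inverse branches contract, $f^{-1}(B)\cap(U\setminus\Hb)\subseteq B$. By induction $B$ misses every $U_n$, so there are no bad germs.

Thus a small window is either disjoint from $U$ or contained in some $U_n$. In the second case $u\in R$.
\end{proof}

Conversely, let $u\in R$, with $A$ and $k$ as above, and let $W\subseteq f^kA$. Since $W$ misses $\Hb(t_1)$ and $\Hb(t_1)\subseteq\Hb(t_0)$, any $t_1$-path $P\subseteq f(W)$ pulls back under $f^{k+1}$ to a $t_1$-path $\widehat P\subseteq A$ with $f^k\widehat P\subseteq W$. It starts at $u$, ends where $P$ does, and $|\widehat P|\asymp|P|$.

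From now on, $\Omega$ is the countable set of points whose orbit meets the forward orbit of $O\cup Z(t_1)\cup Z(t_2)$.

\begin{lemma}\label{L:unique}
If $W$ is a small window and $\eta(t_1)>\eta(t_2)$, then $t_1$ has only one maximal class.
\end{lemma}

\begin{proof}
Let $v$ lie in a maximal class for $t_1$. By Lemma \ref{L:loops}, the set $X_v^{t_1}\cap v$ contains a point $y\notin K(t_2)\cup\Omega$. The first iterate of $y$ in $H(t_2)$ lies in $W$, so $v\in R$ by Lemma \ref{L:reach}. The next iterate lies in $X_v^{t_1}\cap f(W)$, so $f(W)$ contains a $t_1$-path $P$ ending at $v$. If $v'$ is another such vertex, then $v'\in R$, and $\widehat P$ joins $v'$ to $v$. By symmetry, $v$ and $v'$ are in the same class.
\end{proof}

In the next lemma, $W=(t_1,t_2)$ may be any arc close to $t_0$. For $x\in W\setminus\Omega$, define the \emph{return series}
$$\rho_s(x):=\sum_{(y,n)}|(f^n)'(y)|^{-s},$$
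where $n\ge1$, $y\in W$, $f^n(y)=x$, and $f^j(y)\notin H(t_2)$ for $0<j<n$. For any $x\notin\Omega$, let $\Pi^t_s(x)$ be the analogous sum over $n\ge0$ and $y\in f^{-n}(x)$ with $f^j(y)\notin H(t)$ for $0\le j<n$. Its terms correspond to distinct surviving cells, and every path ending at the vertex which contains $x$ is among them. So Lemmata \ref{L:count} and \ref{L:basic}(2) give
\begin{equation}\label{E:Pi}
\sup_x\Pi_s^t(x)\asymp\sum_{u,v}\Gamma_s^t(u,v).
\end{equation}

\begin{lemma}\label{L:return}
If $s>\eta(t_2)$ and $\sup\rho_s<1$, then $\eta(t_1)\le s$. Moreover, given $n_1$, the terms of $\rho_s(x)$ with $n\le n_1$ add up to at most $\lambda^{-\sigma}$ when $t_1,t_2$ are close enough to $t_0$.
\end{lemma}

\begin{proof}
Cutting the orbits counted by $\Pi_s^{t_1}$ at their visits to $W$, we get
$$\sup\Pi_s^{t_1}\le\sup\Pi^{t_2}_s+(\sup\Pi_s^{t_2})^2\sum_{k\ge0}(\sup\rho_s)^k<\infty.$$
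The first claim follows from \eqref{E:Pi} and Lemma \ref{L:loops}.

When $t_1,t_2$ are close to $t_0$, a term with $n\le n_1$ can occur only if $t_0$ is periodic, $n=jq$ is a multiple of its period $q$, and $y=\phi^j(x)$, where $\phi$ is the local inverse of $f^q$ fixing $t_0$. As $W\subseteq H(t_2)$, only the least $j\ge1$ with $\phi^j(x)\in W$ can contribute. So there is at most one such term.
\end{proof}

Let us go back to windows, and put $\Phi(s):=\sum_{w,u\in R}m_s(w)\,\Gamma_s^{t_2}(w,u)$.

\begin{lemma}\label{L:master}
There are $c,C>0$ such that for all small windows and all $s>\eta(t_2)$:
\begin{enumerate}
\item if $\Phi(s)\le c$, then $\eta(t_1)\le s$;
\item if $\eta(t_1)<s$, then $\Phi(s)\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) To a term $(y,n)$ of $\rho_s(x)$ with $n>n_1$, associate the cell $J$ of level $N+n-1$ containing $f(y)$. It determines the term, which is comparable to $|J|^s$. It is $t_2$-surviving, hence $t_0$-surviving, so \eqref{E:alt} applies.

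The cells $J\in\mathcal S(Z')$ contribute at most $C\lambda^{-n_1(s-\sigma)}$. By Lemma \ref{L:basic}(2), any other $J$ has the form $PP'Q$. Here $P\in\mathcal M$ ends at some $w$, $P'$ is a $t_2$-path from $w$ to some $u$, and $Q\in\mathcal S(Z(t_2))$. The orbit goes on from $u$ to $x\in W$, so $u\in R$ by Lemma \ref{L:reach}, and therefore $w\in R$. Altogether,
$$\rho_s(x)\le\lambda^{-\sigma}+C\lambda^{-n_1(s-\sigma)}+C\,\Phi(s),$$
with $C$ independent of $n_1$. By continuity of $\eta$, the difference $s-\sigma$ is bounded away from zero. It remains to fix $n_1$ large and apply Lemma \ref{L:return}.

(2) Fix $w,u\in R$, and take $A$, $k$ corresponding to $u$. Consider the $t_1$-loops $\widehat P_1Q_1\cdots\widehat P_rQ_r$ at $u$, where each $P_i\in\mathcal M$ ends at $w$ and each $Q_i$ is a $t_2$-path from $w$ to $u$. For given $r$, a loop arises in at most $(k+1)^r$ ways. Indeed, pick a point $y$ in it. Then $P_1$ is the member of $\mathcal M$ which contains $f^{k+1}(y)$. If $r>1$, the orbit of $y$ stays out of $W$ during $Q_1$ and is in $W$ exactly $k$ steps after its end. This leaves at most $k+1$ choices for the duration of $Q_1$, and we continue inductively. Therefore
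$$\big(c\,m_s(w)\Gamma_s^{t_2}(w,u)\big)^r\le\Gamma^{t_1}_s(u,u)<\infty\qquad\text{for all }r,$$
which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:incr}]
The last claim follows from Lemma \ref{L:unique}. In the other cases, \eqref{E:green} gives
\begin{equation}\label{E:Phi}
\Phi(s)\asymp\sum_{w\in R}m_s(w)\,(s-\eta(t_2))^{-p(w)}.
\end{equation}
By \eqref{E:msmall}, both $\Delta(W)$ and the terms with $p(w)=0$ tend to zero with $|W|$. Put $\delta:=\eta(t_1)-\eta(t_2)$.

Suppose first that $t_1=t_0$, so that $p(w)\le1$ for all $w\in R$. Letting $s\downarrow\eta_0$ in Lemma \ref{L:master}(2), we get $\Delta(W)\le C\delta$. If $\delta>0$, then $\Phi(s)>c$ for $\eta(t_2)<s<\eta_0$, and letting $s\uparrow\eta_0$ we get $\Delta(W)\ge c\,\delta$.

Suppose now that $t_2=t_0$, and write $s=\eta_0+\tau$ with $0<\tau\le1$. Since $m_s\le m_{\eta_0}$, equation \eqref{E:Phi} shows that Lemma \ref{L:master}(1) applies as soon as $\tau\ge C\Delta(W)$. Hence $\delta\le C\Delta(W)$. For the converse, H\"older's inequality and \eqref{E:msmall} give
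\begin{equation}\label{E:interp}
m_{\eta_0}(w)\le m_\sigma(w)^\theta m_s(w)^{1-\theta}\le C\,m_s(w)^{1-\theta},\qquad\theta:=\frac{\tau}{s-\sigma}.
\end{equation}
If $\tau>\delta$, then $m_s(w)\le C\tau^{p(w)}$ by Lemma \ref{L:master}(2). As $\tau^{-\theta}$ is bounded, it follows that $m_{\eta_0}(w)\le C\tau^{p(w)}$. Letting $\tau\downarrow\delta$ yields $\Delta(W)\le C\delta$.
\end{proof}

\section*{The local H\"older exponent}

Let us first note that
\begin{equation}\label{E:bif}
t\in\mathcal B\quad\Longrightarrow\quad t\in K(t).
\end{equation}
Indeed, if $f^k(t)\in H(t)$, then $f^k[t_1,t_2]\subseteq H(t_1)$ for a small neighborhood $[t_1,t_2]$ of $t$ in $[a,b)$, so $K(t_1)=K(t_2)$.

Let $\mu$ be the restriction of $\mathcal H^{\eta_0}$ to $K(t_0)$. If $P$ is a $t_0$-path of duration $n$ ending at $w$, then $f^n$ maps $K(t_0)\cap P$ onto $K(t_0)\cap w$, so
\begin{equation}\label{E:mu}
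\mu(P)\asymp|P|^{\eta_0}\mu(w).
\end{equation}

\begin{lemma}\label{L:measure}
Suppose that $t_0$ has only one maximal class, and let $v_*$ belong to it. Then $\mu(I)\le C|I|^{\eta_0}$ for every arc $I$. Moreover, a vertex $w$ has $\mu(w)>0$ if and only if $w\to v_*$.
\end{lemma}

\begin{proof}
Let $S_n$ be the $\eta_0$-sum of the surviving cells of level $N+n$. These have length at least $c\Lambda^{-n}$, so Proposition \ref{P:green} and Lemma \ref{L:basic}(2) give $\sum_nS_n\Lambda^{-n\tau}\le C/\tau$ for small $\tau>0$. Hence $\liminf S_n<\infty$, and $\mu$ is finite. For each small arc $I$, some iterate of $f$ expands distances on $I$ by a factor $\asymp1/|I|$, and it sends $K(t_0)\cap I$ into $K(t_0)$. This gives the first claim.

The same fact shows that $\mu\neq0$, by a theorem of McLaughlin and Falconer \cite{Mc}, \cite{Fa}: a compact metric space $E$ of dimension $s$ has $\mathcal H^s(E)>0$ if each subset $U$ of small diameter admits a map into $E$ which multiplies distances by at least $c/\operatorname{diam}U$.

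Finally, if a point of $K(t_0)$ lies in no path ending at $v_*$, then the cells of level at least $N$ containing it have the form $PQ$, with $P$ not visiting $v_*$ and $Q\in\mathcal S(Z(t_0))$. By the proof of Proposition \ref{P:green} these cells have finite $\eta_0$-sum, so such points form a null set. Thus $\mu$ is carried by the paths ending at $v_*$, and \eqref{E:mu} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gen}]
Let $\mathcal E$ be the set of $t\in\mathcal B$ with $\eta(t)>0$ which have more than one maximal class in every frame at $t$. By Proposition \ref{P:incr}, they are left endpoints of plateaux.

Consider any $t_0$ with $\eta(t_0)>0$, and a frame at $t_0$. On a side where $\eta$ is not locally constant, all nearby $t$ have only one maximal class. On the left this is Lemma \ref{L:unique}; on the right it follows from Lemma \ref{L:unique} and Proposition \ref{P:green}. Now take two frames at $t_0$ with different periodic orbits. For each nearby $t$ at least one of them is a frame at $t$, so $\mathcal E$ does not accumulate at $t_0$.

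Let $t_0\in\mathcal B\setminus\mathcal E$ with $\eta_0>0$, and fix a frame with only one maximal class.

(1) Let $W=(t_1,t_2)$ be close to $t_0$, and let $n_2$ be the largest integer such that $f^{n_2}$ is injective on $W$. Then $|(f^{n_2})'|\ge c/|W|$ on $W$. The series $\rho_s(x)$ has at most one term for each $n\le n_2$, and $(y,n)\mapsto(f^{n_2}(y),n-n_2)$ sends its other terms to distinct terms of $\Pi_s^{t_2}(x)$. By Lemma \ref{L:return}, equation \eqref{E:Pi} and Proposition \ref{P:green},
$$\rho_s(x)\le\lambda^{-\sigma}+\sum_{n>n_1}\lambda^{-n\sigma}+\frac{C|W|^{\eta(t_2)}}{s-\eta(t_2)}.$$
For $n_1$ large, this is bounded by a number less than $1$ when $s-\eta(t_2)$ is a large multiple of $|W|^{\eta(t_2)}$. Lemma \ref{L:return} then gives the inequality in (1), and by continuity $\widetilde\alpha(\eta,t_0)\ge\eta_0$.

For the reverse inequality we argue as in \cite[Lemma 5.7]{CIT}. Suppose that $\eta$ is $\beta$-H\"older, with $\beta>\eta_0$, on a neighborhood $I=[t_1,t_2]$ of $t_0$. We may assume $\eta(t_1)<\beta$. By \eqref{E:bif} we have $\mathcal B\cap I\subseteq K(t_1)$, so $\eta(\mathcal B\cap I)$ has dimension less than $1$. This is absurd, as it contains all but countably many points of the non-degenerate interval $\eta(I)$.

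(2) By \eqref{E:alt} and Lemma \ref{L:count}, the family $\mathcal M$ covers $\mu$-almost all of $f(W)$. So \eqref{E:mu} and Lemma \ref{L:measure} give $\mu(f(W))\asymp\sum_{w\to v_*}m_{\eta_0}(w)$. On a side where $\eta$ is not locally constant we have $\Delta(W)>0$, which forces $v_*\in R$. Then the vertices $w\in R$ with $p(w)=1$ are exactly those with $w\to v_*$. Hence $\Delta(W)\asymp\mu(f(W))$, and \eqref{E:sharp} follows from Proposition \ref{P:incr}.

It remains to prove the first assertion. Fix $\sigma>0$, a periodic orbit $O$, and $N$ satisfying \eqref{E:N}. Let $t_0\in\mathcal B$ with $\eta(t_0)>\sigma$. Discarding countably many parameters, we may assume that $t_0\ne a$ has an infinite orbit and is not an endpoint of a plateau. Then $(\sigma,O,N)$ is a frame at $t_0$ with only one maximal class. Thus $\alpha(\eta,t_0)\ge\eta_0$, and \eqref{E:sharp} holds on both sides.

Suppose that $f(t_0)$ lies in infinitely many $t_0$-paths $P$. Each has positive measure by \eqref{E:sharp}, so $\mu(P)\ge c|P|^{\eta_0}$ by \eqref{E:mu}. One of the two components $f(W)$ of $P\setminus\{f(t_0)\}$ then satisfies $\mu(f(W))\ge c|W|^{\eta_0}$, and \eqref{E:sharp} gives $\alpha(\eta,t_0)=\eta_0$.

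Otherwise, let $J\ni t_0$ be a cell of large level $n$. The cell $fJ$ is surviving by \eqref{E:bif}, but it is not a path. So for some $1\le k<n-N$ the cell $f^kJ$ meets $Z_0$ or contains $t_0$, and in the latter case it contains $J$. Hence $J$ is $Z_0$-bound, and for some $n_0$ all cells containing $t_0$ belong to $\mathcal S(Z_0,n_0)$. This family does not depend on $t_0$. By Lemma \ref{L:count}, the set $\{t\in\mathcal B:\eta(t)>\sigma,\ \alpha(\eta,t)\ne\eta(t)\}$ thus has dimension at most $\sigma$. These sets increase as $\sigma\downarrow0$, so they all have dimension zero. Finally, $\eta$ vanishes at no more than one point of $\mathcal B$.
\end{proof}

The hypotheses of Theorem \ref{T:main} enter through the next lemma, which provides large paths on a prescribed side of $f(t_0)$. The orbit of $t_0$ itself is arbitrary.

\begin{lemma}\label{L:thick}
Assume the hypotheses of Theorem \ref{T:main}. Fix a side of $t_0$ and a vertex $v$ in a maximal class, and suppose that $f(W)$ contains a $t_0$-path ending at $v$ for every window $W$. Then there are windows $W$ with $|W|\to0$ for which such a path can be chosen of length at least $|W|^{1+o(1)}$.
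\end{lemma}

\begin{proof}
In this proof, all paths are $t_0$-paths ending at $v$. Write $X:=X_v^{t_0}$ and $\Hb:=\Hb(t_0)$. The set $X$ misses $\Hb$, and a point outside $\Hb$ belongs to $X$ if and only if its image does. An open arc meets $X$ if and only if it contains a path, and then it contains uncountably many points of $X$, by Lemma \ref{L:loops}.

Let $F$ be a finite, forward invariant set containing $Z_0\cup f^{-1}(O)$. Let $F^-$ be the set of its points at which $X$ accumulates from the left, so that $f(F^-)\subseteq F^-$.

\emph{Step 1. We may assume that each component of $\mathbb S\setminus F$ which meets $X$ has its right endpoint in $F^-$.}
Let $I$ be such a component, and $e:=\sup(X\cap I)$. Then $X$ accumulates from the left at each point of the orbit of $e$. It suffices to show that this orbit is finite, since we may then add all these orbits to $F$.

We may suppose that the orbit misses $F$. Let $\ell_n$ be the maximal open arc with left endpoint $f^n(e)$ which misses $X\cup F$; note that $\ell_0\neq\emptyset$. Moving to the right from $f^n(e)\in K(t_0)\setminus F$, one can enter $\Hb$ only through a point of $Z_0$. So $\ell_n$ misses $\Hb$, and $f(\ell_n)$ misses $X$. Hence $\ell_{n+1}$ either contains $f(\ell_n)$ or ends at a point of $F$. By expansion, the second case occurs infinitely often. As $f^n(e)$ lies in the closure of $X$, it is determined by the right endpoint of $\ell_n$, so the orbit is finite.

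\emph{Step 2. There is $C_0>1$ such that, for $q\in F^-$ and small $r$, the arc $(q-C_0r,q-r)$ contains a path of length at least $r/C_0$.}
Choose a small $\epsilon$ such that the arcs $(q-\epsilon,q)$, $q\in F^-$, miss $\Hb$, and choose a path $P_q$ compactly contained in each of them. Pull back $P_{f^n(q)}$ by the branch of $f^{-n}$ which sends $f^n(q)$ to $q$. We get a path on the left of $q$ whose length and distance from $q$ are both comparable to $|(f^n)'(q)|^{-1}$. The ratio of consecutive terms of this sequence lies between $\Lambda^{-1}$ and $\lambda^{-1}$, whence the claim.

\emph{Step 3. Passing to large scale.}
Put $x_n:=f^n(t_0)$. For large $n$, let $W_n$ be the largest window such that $f^jW_n$ misses $F\cup\{t_0\}$ for $0\le j<n$. Then $f^n$ is injective on $W_n$, and $|W_n|\le\lambda^{-n}$. For $1\le j<n$ the arc $f^jW_n$ meets $X$ and misses $Z(t_0)$, so it misses $\Hb$. Thus a path in $f^nW_n$ pulls back to a path in $f(W_n)$. By bounded distortion, it suffices to find, for infinitely many $n$, a window $W\subseteq W_n$ and a path $P\subseteq f^nW$ with
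\begin{equation}\label{E:goal}
|P|\ge e^{-o(n)}|f^nW|.
\end{equation}

One endpoint of $f^nW_n$ is $x_n$, and the other one lies in $F\cup\{x_1,\dots,x_{n-1}\}$. Call \emph{pieces} the components of $f^nW_n\setminus(F\cup\{t_0\})$ other than $f^nW_{n+1}$. Each set $X\cap f(W_n)$ is uncountable and $\bigcap W_n=\emptyset$, so for infinitely many $n$ some piece meets $X$.

\emph{Step 4. The right side.}
If $t_0\notin F$, then no $f^jW_n$ with $1\le j<n$ has $t_0$ as its right endpoint, since it misses $(a,t_0)$. So in any case the right endpoint of $f^nW_n$ lies in $F$. All pieces then have both endpoints in $F\cup\{t_0\}$, and belong to a finite list. This gives \eqref{E:goal} with $W=W_n$.

\emph{Step 5. The left side.}
A piece which meets $X$ is not contained in $(a,t_0)$, so by Step 1 its right endpoint lies in $F^-$. Let $r_n$ be the largest number such that the arcs $(q-r_n,q)$, $q\in F^-$, miss $F\cup\{x_0,\dots,x_n\}$. Such a piece contains one of these arcs, hence by Step 2 a path of length at least $c\,r_n$. So we are done if $r_n\ge e^{-o(n)}$.

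Suppose this fails; in particular $r_n\to0$. If $r_n<r_{n-1}$, then $x_n=q-r_n$ for some $q\in F^-$. Given $M$, if $n$ is large, then for $1\le j\le M$ the point $x_{n+j}$ lies just to the left of $f^j(q)$, at distance greater than $r_n$. Thus $r_{n+M}=r_n$, and the times at which $r_n$ drops have density zero. Consequently, if we had $r_n\ge r_{n-1}/C_0$ for all large $n$, then $r_n\ge e^{-o(n)}$ would follow.

Hence $r_{n-1}>C_0r_n$ for infinitely many $n$. For these, $x_n=q-r_n$, while the left endpoint of $f^nW_n$ is not in $(q-r_{n-1},q)$. So $(q-C_0r_n,q-r_n)=f^nW$ for a window $W\subseteq W_n$, and Step 2 gives \eqref{E:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $t_0\in\mathcal B$ with $\eta_0>0$. Fix a side on which $\eta$ is not locally constant. By Proposition \ref{P:incr}, the increment of $\eta$ on that side is comparable to $\Delta(W)$.

Consider the vertices $w\in R$ such that every $f(W)$ contains a $t_0$-path ending at $w$, and let $p$ be the largest value of $p(w)$ among them. The other vertices do not contribute to $\Delta(W)$ for small $W$, so $p\ge1$. We claim that the exponent on this side is $\eta_0/p$.

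Let $n$ be the largest integer such that $f^{n+1}W$ is shorter than every vertex. The members of $\mathcal M$ have duration greater than $n$, and $f^n$ maps them to distinct paths, expanding by at least $c/|W|$. Hence $m_s(w)\le C|W|^s\sum_u\Gamma_s^{t_0}(u,w)$ for each $s>\eta_0$. Taking $s$ close to $\eta_0$ in \eqref{E:interp}, we get $m_{\eta_0}(w)\le|W|^{\eta_0-o(1)}$, and so $\Delta(W)\le|W|^{\eta_0/p-o(1)}$.

Conversely, take $w$ realizing $p$, and a path from $w$ to $R$ which visits $p$ maximal classes. Let $v$ be the first vertex of a maximal class it visits. Then $v\in R$, $p(v)=p$, and Lemma \ref{L:thick} applies to $v$. Each path given by the lemma has an ancestor in $\mathcal M$, which ends at some $w'\to v$. We have $w'\in R$ and $p(w')\ge p$, so $\Delta(W)\ge|W|^{\eta_0/p+o(1)}$ along a sequence of windows. This proves the claim.

Thus $\alpha(\eta,t_0)=\eta_0/p(t_0)$, where $p(t_0)$ is the largest value of $p$ over the sides on which $\eta$ is not locally constant. If $t_0\notin\mathcal E$, we can use a frame with only one maximal class, and $p(t_0)=1$.

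Finally, let $t_0\in\mathcal B$ with $\eta(t_0)=0$, so that $\eta>0$ on its left. We show that $\alpha(\eta,t_0)=0$, and set $p(t_0):=1$. Let $F$ be a finite, forward invariant set containing $Z_0$ and all first preimages of a fixed point. Let $t_n$ be the largest point of $f^{-n}(F)$ less than $t_0$, so that $t_0-t_n\le\lambda^{-n}$. The set $F$ and the orbit of $t_n$ cut the circle into a Markov partition with $M\le\#F+n$ arcs, each of which is contained in $H(t_n)$ or disjoint from it. As $K(t_n)$ is uncountable, the transition graph of the arcs outside the hole has a strongly connected component with more edges than vertices. So some arc carries two closed walks of length at most $M$ with different first steps. The two corresponding inverse branches give $\eta(t_n)\ge\log2/(M\log\Lambda)$, hence $\log\eta(t_n)/\log(t_0-t_n)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:zero}]
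Let $t_*$ be the largest preimage of $0$ in $[0,1)$. Let $\phi:[0,1]\to[t_*,1]$ be the last inverse branch of $f$, and let $\chi$ be the one before it. For $t>t_*$ one has $K(t)=\{0\}$, while $K(t_*)$ is countable and contains $t_*$. For $t<t_*$ and $n$ large, $K(t)$ contains the limit set of $\{\chi\phi^n,\chi\phi^{n+1}\}$, so $\eta(t)>0$. Hence $t_*\in\mathcal B$, and Theorem \ref{T:main} settles all parameters $t\ge t_*$.

Let $t_0<t_*$. Call an arc \emph{full} if some $f^n$ maps it homeomorphically onto $(0,1)$, and its earlier images miss $[0,t_0]$. Every left neighborhood of $1$ contains a full arc $\phi^n(0,1)$. Every right neighborhood of a point $x\in K(t_0)$ whose orbit avoids $0$ also contains a full arc, because its images stay in $(t_0,1)$ until one of them contains a left neighborhood of $1$.

A vertex in a maximal class contains such a point $x$, hence a full arc, and so it belongs to $R$ for either side. On the other hand, pulling back a loop shows that a full arc contains a path ending at any given vertex of any maximal class. Thus there is only one maximal class, and $p(t_0)=1$ if $t_0\in\mathcal B$.

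By \eqref{E:bif}, it remains to see that $t_0\in K(t_0)$ implies $t_0\in\mathcal B$. If $t_0=0$ or its orbit avoids $0$, then $f(W)$ contains a full arc for every right window. Otherwise the orbit of $f(t_0)$ stays in $(t_0,1)$ until it reaches $0$, and $f(W)$ contains a full arc for every left window. In both cases $\Delta(W)>0$ for all small $W$, so $t_0\in\mathcal B$ by Proposition \ref{P:incr}.
\end{proof}

\section*{Two examples}

We conclude by showing that neither the integer $p(t)$ nor the hypothesis on $Z_0$ can be removed from Theorem \ref{T:main}.

\begin{proposition}\label{P:chain}
For each $p\ge2$ there are $f$, $G$, $a$ as in Theorem \ref{T:main}, and $t_0\in\mathcal B$, such that $\alpha(\eta,t_0)=\eta(t_0)/p>0$.
\end{proposition}

\begin{proof}
Let $d:=2p$ and $f(x):=dx\bmod1$. Define the \emph{rank} of a digit $i$ to be $\lfloor i/2\rfloor$. For $0\le i\le d-3$, the arc
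$$G_i:=\Big(\frac id+\frac{2\lfloor i/2\rfloor+2}{d^2},\ \frac{i+1}d\Big)$$
corresponds to the expansions in base $d$ which begin with $i$ followed by a digit of higher rank. Put $G:=G_1\cup\dots\cup G_{d-3}$, $a:=2/d^2$, $b:=a+1/d$ and $t_0:=1/d$, so that $(a,t_0)=G_0$. Up to a countable set, $K(t_0)$ consists of the expansions with non-increasing ranks. Hence $\eta(t_0)=\log2/\log d$. The expansions in the two top digits always survive, so $\eta$ is constant on the right of $t_0$.

For $t_n:=t_0-d^{-n-1}$, one more move is allowed: the digit $0$ may be followed by the block $(d-1)^n$. An expansion which uses this move infinitely often is eventually a concatenation of words $(d-1)^nS\,0$, where $S$ is any word with non-increasing ranks. The corresponding similarities map $(1-1/d,1)$ onto disjoint subarcs, and the words $S$ have generating function $(1-2z)^{-p}$. Therefore $z_n:=d^{-\eta(t_n)}$ is the root in $(0,1/2)$ of
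$$z^{n+1}=(1-2z)^p.$$
It follows that $1-2z_n\le2^{-n/p}$, so $(2z_n)^n\to1$ and $1-2z_n\asymp2^{-n/p}$. This means that $\eta(t_n)-\eta(t_0)\asymp(t_0-t_n)^{\eta(t_0)/p}$, and by monotonicity the same holds for all $t\to t_0^-$.
\end{proof}

\begin{proposition}\label{P:flat}
For the doubling map there are $G$ and $a$ such that $a\in\mathcal B$, $\eta(a)>0$ and $\alpha(\eta,a)=\infty$.
\end{proposition}

\begin{proof}
Let $\xi:=\sum_{k\ge1}2^{-k!}$ and $G:=(\xi,1)$. Let $A_k$ be the word formed by the first $k!$ binary digits of $\xi$, and let $B_k$ be obtained from it by changing the last digit to $0$. Put $a:=.0B_1B_2\dots$ and $b:=\xi$.

Every proper shift of $\xi$ is less than $\xi$, so $K(a)$ is coded by a $\beta$-shift with $\beta>1$. It contains the points $a_k:=.0B_1\dots B_{k-1}A_k$, which decrease to $a$. A $\beta$-shift has a unique measure of maximal entropy \cite{Ho1}, and this measure has full support, so every proper subshift has smaller entropy. Dimension equals entropy divided by $\log2$ for closed invariant sets \cite{Fu}, hence $\eta(t)<\eta(a)$ for all $t>a$. Thus $a\in\mathcal B\setminus\mathcal E$, and \eqref{E:sharp} applies at $t_0=a$.

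Let $y\in K(a)\cap(f(a),1)$. The first digit in which $y$ differs from $f(a)$ must be the last digit of some $B_k$, for otherwise a shift of $y$ would exceed $\xi$. Then a shift of $y$ lies in $[.A_k,\xi]$, so
$$y\in I_k:=\big[f(a_k),\,f(a_k)+2^{1-(k+1)!}\big].$$
On the other hand, $f(a_k)-f(a)\ge(1-\xi)\,2^{-2\cdot k!}$. Given a window $W$, let $k$ be the least index such that $I_k$ meets $f(W)$. Then $|W|\ge c\,2^{-2\cdot k!}$, while Lemma \ref{L:measure} gives $\mu(f(W))\le C\,2^{-\eta(a)(k+1)!}$. Since $k\to\infty$ as $|W|\to0$, equation \eqref{E:sharp} yields $\alpha(\eta,a)=\infty$.
\end{proof}

\begin{remark}\label{R:beta}
For every $\beta>1$, the dimension function of the map $x\mapsto\beta x\bmod1$ with hole $(0,t)$ satisfies $\alpha(\eta,t)=\eta(t)$ for all $t\in\mathcal B$ outside a set of Hausdorff dimension zero.
\end{remark}

Indeed, as a map of the circle it can be discontinuous only at $0$. Given $\epsilon>0$, one can redefine it on $[0,\epsilon)$ so as to obtain a smooth expanding circle map of large degree. For $t>\epsilon$ this changes $K(t)$ by at most countably many points, so Theorem \ref{T:gen} applies.

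\end{document}
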